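\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}
\title{Secondary constructions of bent and plateaued functions,\\ one block of variables at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hod\v zi\'c, Pasalic and Wei generalized the construction of Rothaus and the indirect sum of Carlet by substituting initial functions into a plateaued outer function, called the form. We give simpler proofs of their theorems, under weaker hypotheses. Instead of expanding the composite function over the Walsh spectrum of the form, we sum over one block of variables at a time. For the generalized indirect sums, each summation is just the definition of the dual of one initial function, and no spectrum has to be designed or computed. For the generalized Rothaus theorem, one Fourier inversion with a single nonzero term suffices. We also show that the argument for indirect sums applies to every form that yields a bent function from arbitrary bent initial functions.
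\end{abstract}

\section{Introduction}

Bent functions, which go back to Rothaus \cite{Rot}, are the Boolean functions whose Walsh coefficients all have the same absolute value. Allowing some coefficients to vanish gives the plateaued functions of Zheng and Zhang \cite{Zheng}. A construction of such functions is called secondary if it starts from known ones, the \emph{initial functions}. Two classical examples are the construction of Rothaus \cite{Rot}, which needs three bent functions with a bent sum, and the indirect sum of Carlet \cite{Car04}, which accepts any two pairs of bent functions on disjoint sets of variables.

Hod\v zi\'c, Pasalic and Wei \cite{HPW} placed both in a common framework by considering composite functions
\[
\ff(x)=f(H(x))=f(h_1(x),\ldots,h_k(x)),
\]
where $f$ is called the \emph{form}. Their main result is this framework, and we take its two general statements on disjoint variables as the theorem to be proved. One is the generalized Rothaus theorem \cite[Theorem 4.2]{HPW}. The other is the indirect sum on any number of blocks of variables \cite[Construction 1]{HPW}. They come with five explicit methods, named generalized Rothaus A, B and generalized indirect sum A, B, C, of which the last three answer a question of Carlet \cite[Open Problem 13]{CarOP}. (All numbering refers to the arXiv version of \cite{HPW}.)

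The proofs in \cite{HPW} rest on the composition formula
\begin{equation}\label{eq:comp}
W_{f\circ H}(u)=2^{-k}\sum_{\omega\in\F_2^k}W_f(\omega)W_{\omega\cdot H}(u).
\end{equation}
A Walsh spectrum is designed so that this sum can be evaluated, the spectrum is shown to belong to a Boolean function, and the form is recovered by an inverse transform. Later treatments include those of Wang and Fu \cite{WF}, for generalized plateaued functions, and of Carlet and Tang \cite{CT}, who unify several indirect sums through an expansion of type (\ref{eq:comp}). The shortest earlier route to the indirect sum on many blocks that we know is through \cite[Proposition 5.2]{HPW}, or through the similar result of Li et al.\ \cite[Theorem 2]{Li23}, which simplifies a theorem of \cite{Li22}. One expands as in (\ref{eq:comp}), checks that the relevant components are bent and that their duals add, and reassembles the sum by a second inversion.

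In this article we dispense with (\ref{eq:comp}). We sum over a block of variables only when the form is affine in the corresponding inputs, so that a single component of $H$ appears. This gives the following.
\begin{itemize}
\item The indirect sum on $k$ blocks follows by applying the definition of the dual $k$ times (Theorem \ref{th:sum}). The proof involves neither the spectrum of the form nor the duals of sums of initial functions. Four of the five explicit methods are then verified by inspection.
\item The generalized Rothaus theorem follows from a one-line substitution lemma and a one-term inversion (Theorem \ref{th:rot}). The original proof is already short, so the saving is smaller here: it consists of (\ref{eq:comp}) and its specialization \cite[Lemma 4.1]{HPW}. The lemma also gives the fifth explicit method directly.
\item The hypotheses of our proof for indirect sums are necessary (Theorem \ref{th:conv}). Thus that proof covers every form that works for all bent initial functions in all dimensions.
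\end{itemize}
These arguments do not depend on the spectral design of forms \cite[Theorem 3.1]{HPW}. Since it is part of the framework, we include a shortened proof of it in Section \ref{sec:design}.

Summing over part of the variables first is an old idea. It underlies Carlet's criterion for a function with bent restrictions to be bent \cite{Car96}, the indirect sums on two blocks in \cite{Car04,CZH}, and the bent rectangles of Agievich \cite{Agi}. Our contribution is to identify the property of the forms in \cite{HPW} that lets this step do all the work, and to prove the converse, which we have not seen elsewhere. We claim no simplification of the separate results on concatenation and on a fixed variable space in \cite[Sections 4.2.1 and 5]{HPW}.

\section{Preliminaries}

We write $\oplus$ for addition over $\F_2$, $u\cdot x$ for the dot product, $wt(u)$ for the Hamming weight, and $\mathcal{B}_n$ for the set of functions $\F_2^n\to\F_2$. The Fourier transform of $\varphi:\F_2^n\to\mathbb{R}$ and its inverse are
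\begin{equation}\label{eq:inv}
\widehat\varphi(\omega)=\sum_{x\in\F_2^n}\varphi(x)(-1)^{\omega\cdot x},\qquad
\varphi(x)=2^{-n}\sum_{\omega\in\F_2^n}\widehat\varphi(\omega)(-1)^{\omega\cdot x}.
\end{equation}
The \emph{Walsh-Hadamard transform} (WHT) $W_f$ of $f\in\mathcal{B}_n$ is the Fourier transform of $(-1)^f$, and the \emph{Walsh support} is $S_f=\{\omega:W_f(\omega)\ne0\}$. We use the following terms.
\begin{itemize}
\item A function $f\in\mathcal{B}_n$ is \emph{$s$-plateaued} if $W_f$ takes values in $\{0,\pm2^{(n+s)/2}\}$. Its \emph{dual} $f^*:S_f\to\F_2$ is defined by $W_f(\omega)=2^{(n+s)/2}(-1)^{f^*(\omega)}$.
\item It is \emph{bent}, with dual $f^*\in\mathcal{B}_n$, if $W_f(u)=2^{n/2}(-1)^{f^*(u)}$ for all $u$. If every coordinate of $H=(h_1,\ldots,h_t)$ is bent, we put $H^*=(h_1^*,\ldots,h_t^*)$.
\item Two functions $f,g\in\mathcal{B}_n$ are at \emph{bent distance} if $W_{f\oplus g}(0)=\pm2^{n/2}$.
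\end{itemize}
Bentness is preserved by invertible affine changes of variables. For even $m$, the function $q_m(y)=y_1y_2\oplus\cdots\oplus y_{m-1}y_m$ is bent and equal to its dual.

\section{WHT of composite functions and plateaued forms}

In this section we record the substitution lemma, and then reprove the criterion by which forms are designed in \cite{HPW}.

\subsection{Substitution into a form}

\begin{lemma}\label{lem:sub}
Let $f\in\mathcal{B}_{s+m}$, $g\in\mathcal{B}_m$ and $\vartheta:\F_2^m\to\F_2^s$. Suppose that for every $z\in\F_2^s$ the function $f(z,\cdot)$ is bent with dual $v\mapsto g(v)\oplus\vartheta(v)\cdot z$, that is,
\begin{equation}\label{eq:partial}
\sum_{y\in\F_2^m}(-1)^{f(z,y)\oplus v\cdot y}=2^{m/2}(-1)^{g(v)\oplus\vartheta(v)\cdot z}.
\end{equation}
Then for any $H:\F_2^r\to\F_2^s$, the function $\ff(x,y)=f(H(x),y)$ satisfies
\begin{equation}\label{eq:sub}
W_\ff(u,v)=2^{m/2}(-1)^{g(v)}\,W_{\vartheta(v)\cdot H}(u).
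\end{equation}
\end{lemma}
\begin{proof}
Put $z=H(x)$ in (\ref{eq:partial}), multiply by $(-1)^{u\cdot x}$, and sum over $x$.
\end{proof}

\subsection{Forms with a prescribed spectrum}\label{sec:design}

The next result is \cite[Theorem 3.1]{HPW}; it is not used later. Part $i)$ is proved as in that paper. In part $ii)$, a coordinate projection replaces the argument with echelon forms and Hadamard matrices in \cite[Lemma 3.1]{HPW}.

\begin{prop}
Let $k=s+m$ with $m$ even, let $\omega:\F_2^m\to\F_2^k$ be injective, and let $g\in\mathcal{B}_m$. Define $W(\omega(x))=2^{(k+s)/2}(-1)^{g(x)}$, and $W=0$ outside the image of $\omega$.
\begin{enumerate}[i)]
\item $W$ is the WHT of a Boolean function, necessarily $s$-plateaued, if and only if $g$ is at bent distance to $x\mapsto u\cdot\omega(x)$ for every $u\in\F_2^k$.
\item Suppose that $\omega(x)=v\oplus e(x)$, where $e$ is the bijection onto a linear subspace $E$ that preserves the lexicographic order. Then this condition holds if and only if $g$ is bent.
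\end{enumerate}
\end{prop}
\begin{proof}
$i)$ The inverse transform of $W$ at $u$ is $2^{-m/2}\sum_x(-1)^{g(x)\oplus u\cdot\omega(x)}$, and the condition says that it always equals $\pm1$.

$ii)$ Let $J$ be the set of positions at which some vector of $E$ has its leftmost $1$. Vectors with distinct leftmost positions are independent, so $\#J\le m$. Two distinct vectors of $E$ first differ at a position in $J$. Hence the projection $E\to\F_2^J$ is strictly increasing, so $\#J=m$ and the projection is $e^{-1}$. Thus $e$ is linear and injective, and $u\cdot e(x)$ runs through all linear functions of $x$ as $u$ varies. Now apply $i)$.
\end{proof}

\section{Secondary constructions on disjoint blocks of variables}

We now prove the two main statements. For the Rothaus theorem we sum over the new variables $y$ first, and for the indirect sums we sum over them last.

\subsection{The generalized method of Rothaus}

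We begin with the classical construction and its first explicit extension.

\begin{ex}[Rothaus and generalized Rothaus A]
Let $a,b,c$ and $a\oplus b\oplus c$ be bent, and let $H=(a,b,c)$. The functions of \cite{Rot} and of \cite[Theorem 4.3]{HPW} are $f(H(x),y)$, where the respective forms can be written as
\begin{gather*}
z_1\oplus(y_1\oplus z_1\oplus z_2)(y_2\oplus z_1\oplus z_3),\\
z_1\oplus(y_1\oplus y_2)(y_4\oplus z_1\oplus z_2)\oplus(y_2\oplus y_3)(y_1\oplus z_1\oplus z_3).
\end{gather*}
In the second, take $(y_1\oplus y_2,\,y_4,\,y_2\oplus y_3,\,y_1)$ as the new $y$. Both then have the shape $z_1\oplus q_m(y\oplus P(z))$ of the semi-direct sum of \cite{CMP}, with $P(z)=(z_1\oplus z_2,z_1\oplus z_3)$ and $P(z)=(0,z_1\oplus z_2,0,z_1\oplus z_3)$, respectively. The dual in $y$ is $q_m(v)\oplus z_1\oplus v\cdot P(z)$. So Lemma \ref{lem:sub} applies with $\vartheta(v)\cdot H\in\{a,b,c,a\oplus b\oplus c\}$, and both functions are bent.
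\end{ex}

The general statement is \cite[Theorem 4.2]{HPW}, where the hypothesis on the support is written $S_f=\Delta\wr\F_2^m$. We omit the assumption $0\notin\Delta$ made there, and state $i)$ and $ii)$ as equivalences.

\begin{theo}[Generalized Rothaus]\label{th:rot}
Let $f\in\mathcal{B}_{s+m}$ be $s$-plateaued with $S_f=\{(\vartheta(v),v):v\in\F_2^m\}$, and let $\Delta$ be the image of $\vartheta:\F_2^m\to\F_2^s$. For $H:\F_2^r\to\F_2^s$, put $\ff(x,y)=f(H(x),y)$. Then:
\begin{enumerate}[i)]
\item $\ff$ is bent if and only if $\delta\cdot H$ is bent for all $\delta\in\Delta$. In that case
\[
\ff^*(u,v)=f^*(\vartheta(v),v)\oplus(\vartheta(v)\cdot H)^*(u).
\]
\item $\ff$ is $c$-plateaued if and only if $\delta\cdot H$ is $c$-plateaued for all $\delta\in\Delta$.
\item If $\delta\cdot H$ is $c_\delta$-plateaued for each $\delta\in\Delta$, then the nonzero values of $|W_\ff|$ are exactly the numbers $2^{(r+m+c_\delta)/2}$, $\delta\in\Delta$.
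\end{enumerate}
\end{theo}
\begin{proof}
Fix $v$ and put $g(v)=f^*(\vartheta(v),v)$. The left side of (\ref{eq:partial}), as a function of $z$, has Fourier transform $W_f(\cdot,v)$. By hypothesis this transform has a single nonzero value, namely $2^{s+m/2}(-1)^{g(v)}$ at $\vartheta(v)$. So (\ref{eq:inv}) gives (\ref{eq:partial}), and all three claims are read off from (\ref{eq:sub}).
\end{proof}

\subsection{The generalized indirect sums}

Carlet's indirect sum of the bent functions $f_1,f_2$ and $g_1,g_2$ is
\[
f_1(x)\oplus g_1(x')\oplus(f_1\oplus f_2)(x)\,(g_1\oplus g_2)(x').
\]
For fixed $x'$ it equals $f_1$ or $f_2$ up to a constant, and for fixed $x$ it equals $g_1$ or $g_2$ up to a constant. This is the only property we shall use. Consider forms $\xi(z,y)$, where $z=(z^{(1)},\ldots,z^{(k)})$ consists of $k\ge1$ blocks $z^{(i)}\in\F_2^{t_i}$, $t_i\ge1$, and $y\in\F_2^m$. We allow $m=0$, in which case $y$ is absent.

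\begin{defi}
The form $\xi$ is a \emph{selector} if, for every $i$, fixing all arguments other than $z^{(i)}$ always leaves a function $z^{(i)}_j\oplus\varepsilon$. The index $j$ and the constant $\varepsilon\in\F_2$ may depend on the fixed values.
\end{defi}

Given $H_i:\F_2^{r_i}\to\F_2^{t_i}$, put $n=r_1+\cdots+r_k$ and
\begin{equation}\label{eq:F}
\ff(x,y)=\xi\big(H_1(x^{(1)}),\ldots,H_k(x^{(k)}),y\big),\qquad x=(x^{(1)},\ldots,x^{(k)})\in\F_2^n.
\end{equation}

\begin{theo}[Generalized indirect sum]\label{th:sum}
Let $\xi$ be a selector, and let all coordinates of $H_1,\ldots,H_k$ be bent. For $u\in\F_2^n$ write $z_u=(H_1^*(u^{(1)}),\ldots,H_k^*(u^{(k)}))$. Then
\begin{equation}\label{eq:WF}
W_\ff(u,v)=2^{n/2}\,W_{\xi(z_u,\cdot)}(v).
\end{equation}
In particular:
\begin{enumerate}[i)]
\item If $m=0$, then $\ff$ is bent and $\ff^*=\xi(H_1^*,\ldots,H_k^*)$.
\item If $\xi(z,\cdot)$ is bent for every $z$, then $\ff$ is bent and $\ff^*(u,\cdot)$ is the dual of $\xi(z_u,\cdot)$.
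\end{enumerate}
\end{theo}
\begin{proof}
Whatever values the other arguments of $\xi$ have,
\[
\sum_{x^{(i)}}(-1)^{\xi(\ldots,H_i(x^{(i)}),\ldots)\oplus u^{(i)}\cdot x^{(i)}}
=2^{r_i/2}(-1)^{\xi(\ldots,H_i^*(u^{(i)}),\ldots)}.
\]
Indeed, $\xi$ reduces to $z^{(i)}_j\oplus\varepsilon$, so this is the definition of the dual of the $j$-th coordinate of $H_i$, multiplied by $(-1)^\varepsilon$. In the sum defining $W_\ff(u,v)$, apply it for $i=1,\ldots,k$ in turn. What remains is $2^{n/2}\sum_y(-1)^{\xi(z_u,y)\oplus v\cdot y}$.
\end{proof}

To recover the methods of \cite{HPW}, take all $t_i=2$ and put $p_i=z_1^{(i)}\oplus z_2^{(i)}$. For any Boolean function $Q$, the form
\begin{equation}\label{eq:Q}
\xi(z,y)=z_2^{(1)}\oplus\cdots\oplus z_2^{(k)}\oplus Q(p_1,\ldots,p_k,y)
\end{equation}
is a selector, because a function of the single bit $p_i$ is either $\varepsilon$ or $p_i\oplus\varepsilon$.

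\begin{cor}
For arbitrary pairs $H_i$ of bent functions, each of the following choices in (\ref{eq:Q}) makes (\ref{eq:F}) bent. In the first case, the dual is obtained by replacing every initial function by its dual.
\begin{center}\upshape\small
\begin{tabular}{|l|c|c|l|}\hline
Method in \cite{HPW} & $k$ & $m$ & $Q$\\\hline
Indirect sum A (Theorem 4.6) & 4 & 0 & $p_2(p_1\oplus p_4)\oplus p_1p_3$\\
Indirect sum B (Theorem 4.7) & 2 & 2 & $(y_1\oplus p_1)(y_2\oplus p_2)$\\
Indirect sum C (Theorem 4.8) & 2 & 4 & $y_1(y_3\oplus p_1p_2\oplus p_1y_2\oplus p_2y_4)\oplus y_2y_4$\\
Rothaus B (Theorem 4.4) & 1 & 4 & $y_1(y_3\oplus p_1y_2)\oplus y_2y_4$\\\hline
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
The first row falls under Theorem \ref{th:sum}-$i)$. In the others, for fixed $p_i$, the function $Q$ is $q_m$ after an invertible affine change of $y$, so part $ii)$ applies.
\end{proof}

The forms in \cite[Construction 1]{HPW} are specified by their spectra. They are plateaued, with a bent dual and an affine Walsh support contained in $\{(1,0),(0,1)\}^k$. Only this containment is needed.

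\begin{cor}[Indirect sum on $k$ blocks]\label{cor:k}
Let $\xi\in\mathcal{B}_{2k}$ satisfy $S_\xi\subseteq\{(1,0),(0,1)\}^k$. For arbitrary pairs $H_1,\ldots,H_k$ of bent functions on disjoint blocks of variables, $\xi(H_1,\ldots,H_k)$ is bent with dual $\xi(H_1^*,\ldots,H_k^*)$.
\end{cor}
\begin{proof}
Complementing both bits of a block negates $(-1)^{\omega\cdot z}$ for each $\omega\in S_\xi$, so by (\ref{eq:inv}) it complements $\xi$. The four functions of two bits with this property are $z_1$, $z_2$ and their complements. Hence $\xi$ is a selector, and Theorem \ref{th:sum}-$i)$ applies.
\end{proof}

\begin{rem}
For $m=0$, the freedom to choose any $Q$ in (\ref{eq:Q}) can also be deduced from \cite[Theorem 2]{Li23} together with the direct sum. The argument there, as in \cite[Proposition 5.2]{HPW}, amounts to the following. Suppose that $\omega\cdot H$ is bent on $\F_2^n$ with dual $\omega\cdot H'$ for all $\omega\in S_f$. The identity
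\[
\sum_x\varphi(H(x))(-1)^{u\cdot x}=2^{n/2}\varphi(H'(u))
\]
is linear in $\varphi$ and holds for $\varphi(z)=(-1)^{\omega\cdot z}$, $\omega\in S_f$. So it holds for $\varphi=(-1)^f$, and $f\circ H$ is bent with dual $f\circ H'$. That argument also allows the initial functions to share their variables, and with $H'=H^*$ it gives \cite[Theorem 5.1]{HPW}. Theorem \ref{th:sum} shows that for indirect sums one needs neither the expansion in characters nor the verification of the hypothesis on duals.
\end{rem}

\subsection{All forms without initial conditions}

We finally show that the hypotheses of Theorem \ref{th:sum} cannot be weakened if the bent initial functions are to be arbitrary. The preceding proofs do not depend on this.

\begin{theo}\label{th:conv}
Suppose that (\ref{eq:F}) is bent for all even $r_i\ge2$ and all $H_i$ with bent coordinates. Then $\xi$ is a selector and, if $m>0$, the function $\xi(z,\cdot)$ is bent for every $z$.
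\end{theo}
\begin{proof}
For $c\in\F_2^t$, let $K_c=(q_2\oplus c_1,\ldots,q_2\oplus c_t)$. Its coordinates are bent on $\F_2^2$, and $K_c(0)=K_c^*(0)=c$.

Let $\eta\in\mathcal{B}_t$, $t=t_i$, be obtained from $\xi$ by fixing $y$ and setting $z^{(l)}=c^{(l)}$ for $l\ne i$. Choose $H_l=K_{c^{(l)}}$ for $l\neq i$, and put $N=2(k-1)+m$. For any $H:\F_2^{2d}\to\F_2^t$ with bent coordinates, $\eta\circ H$ then arises by fixing $N$ variables of a bent function in $2d+N$ variables. By (\ref{eq:inv}) in those $N$ variables, $W_{\eta\circ H}(0)$ is an average of Walsh coefficients of that function, taken with signs. Therefore
\begin{equation}\label{eq:bound}
|W_{\eta\circ H}(0)|\le2^{d+N/2}.
\end{equation}

Let $A$ be either $\F_2^t$ or a hyperplane $\{z:\omega\cdot z=0\}$ with $wt(\omega)\ge2$, and let $\mu$ be the mean of $(-1)^\eta$ on $A$. For $d\ge t$, take an $\F_2$-linear surjection $L:\F_{2^d}\to A$ and define $H(\alpha,\beta)=L(\alpha\beta)$ on $\F_{2^d}\times\F_{2^d}$. No coordinate vanishes identically on $A$. So each coordinate of $H$ is a nondegenerate bilinear pairing of $\alpha$ and $\beta$, which is linearly equivalent to $q_{2d}$ and hence bent. For fixed $\alpha\ne0$, the value $L(\alpha\beta)$ is equidistributed on $A$. Thus
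\[
W_{\eta\circ H}(0)=2^d\big((2^d-1)\mu+(-1)^{\eta(0)}\big).
\]
Letting $d\to\infty$ in (\ref{eq:bound}) gives $\mu=0$.

It follows that $W_\eta(0)=0$, and that $W_\eta(0)+W_\eta(\omega)=0$ whenever $wt(\omega)\ge2$. Hence $(-1)^{\eta(z)}=\sum_ja_j(-1)^{z_j}$ for some real $a_j$. Flipping $z_j$ shows that $a_j\in\{0,\pm1\}$, and choosing $z$ so that all terms are nonnegative shows that $\sum_j|a_j|=1$. So $\eta=z_j\oplus\varepsilon$ for some $j$ and $\varepsilon$, and $\xi$ is a selector.

Finally, given $z$, take $H_i=K_{z^{(i)}}$ for all $i$ and $u=0$ in (\ref{eq:WF}). Then $z_u=z$, so $|W_{\xi(z,\cdot)}(v)|=2^{m/2}$ for all $v$.
\end{proof}

\section{Conclusions}

The generalized Rothaus constructions and indirect sums of \cite{HPW} can be proved by choosing the order of summation, without the composition formula or the spectral design of forms. For indirect sums the proof reduces to the definition of the dual, and it applies to exactly those forms that need no initial conditions. It does not decide when the resulting functions lie outside the known primary classes.

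\end{document}
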